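\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{\bf Sharp dissipation rates in parabolic SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

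\begin{abstract}
We find the optimal bounds on the almost sure decay rate of the nonlinear stochastic heat equation on a torus. They depend only on the behavior of the noise coefficient near zero, and they coincide when the coefficient is differentiable there. In general the Lyapunov exponent need not exist, but the logarithm of the solution stays within $O(\sqrt{t\log\log t})$ of a nonrandom function of time. Its spatial oscillation has exact order $\sqrt{\log t}$, with sharp constants. We also obtain the optimal large-noise estimate, and exponential decay on the real line. The main tool is an exact formula for the total mass in an auxiliary Gaussian landscape.
\end{abstract}

\section{Introduction, background, and main results}

We study the equation
\begin{equation}\label{SHE}
\partial_tu=\partial_x^2u+\sigma(u)\xi\qquad[t>0,\ x\in\T:=\R/2\Z],
\end{equation}
where $\xi$ is space-time white noise and $\sigma$ is Lipschitz continuous with $\sigma(0)=0$. The initial profile $u_0$ is nonrandom, continuous and strictly positive. The solution stays positive, and the local strength of the noise is $|\sigma(u)|/u$. We record this ratio on a logarithmic scale by setting $\alpha(r):=\e^r|\sigma(\e^{-r})|$, and define
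\[
L:=\inf_{r\in\R}\alpha(r),\qquad L_0:=\liminf_{r\to\infty}\alpha(r),\qquad
\Lambda_0:=\limsup_{r\to\infty}\alpha(r),\qquad\Lambda:=\sup_{r\in\R}\alpha(r)<\infty.
\]

Khoshnevisan, Kim, Mueller and Shiu \cite{KKMS} proved that $u$ dissipates exponentially under the cone condition $L>0$. Their argument places the limit points of $t^{-1}\log u(t,x)$ in $(-\infty,-L^2/64]$. For linear $\sigma(z)=bz$ the limit exists \cite{GK,KKM2} and equals $-\gamma(|b|)$, where
\begin{equation}\label{gamma}
\gamma(b):=\frac{b^2}{4}+\frac{b^4}{48}.
\end{equation}
This value was predicted by Brunet and Derrida \cite{BD} and established by Brunet, Gu and Komorowski \cite{BGK}. Khoshnevisan, Kim and Mueller \cite{KKMinv} later coupled \eqref{SHE} with its linearization, assuming that $L>0$ and that $\sigma(z)/z=b+O(|\log z|^{-\chi})$ as $z\downarrow0$ for some $\chi>2$. This gives the same limit, and also a central limit theorem.

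Our first result needs neither the cone condition nor any regularity at zero.

\begin{theorem}\label{th:rate}
If $\sigma$ has no zero in $(0,\infty)$, then almost surely
\begin{equation}\label{rate}
-\gamma(\Lambda_0)\le\liminf_{t\to\infty}\frac1t\log\inf_{x\in\T}u(t,x)
\le\limsup_{t\to\infty}\frac1t\log\sup_{x\in\T}u(t,x)\le-\gamma(L_0).
\end{equation}
If $L>0$, then there is $C=C(u_0,\Lambda)$ such that for all $\eps\in(0,1)$ and $t\ge1$,
\begin{equation}\label{tails}
\begin{split}
\P\Big\{\sup_xu(t,x)>\e^{-(1-\eps)\gamma(L)t}\Big\}&\le C\e^{-\eps^2\gamma(L)t/4},\\
\P\Big\{\inf_xu(t,x)<\e^{-(1+\eps)\gamma(\Lambda)t}\Big\}&\le C\e^{-\eps^2\gamma(\Lambda)t/4}.
\end{split}
\end{equation}
\end{theorem}

The hypothesis of \eqref{rate} cannot be dropped, since a positive zero of $\sigma$ is a constant solution. Whenever $\sigma'(0+)$ exists, \eqref{rate} identifies the Lyapunov exponent as $-\gamma(|\sigma'(0+)|)$. The bounds \eqref{tails} give \cite[Theorem 1.1]{KKMS} with optimal decay rates.

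It remains to describe the decay when $L_0<\Lambda_0$. We use the following weak form of the cone condition:
\begin{equation}\label{H}
\sigma\text{ has no zero in }(0,\infty),\quad\text{and}\quad L_0>0.
\end{equation}
Call $\alpha$ \emph{slowly oscillating} if $\alpha(r+s)-\alpha(r)\to0$ as $r\to\infty$, for every $s$.

\begin{theorem}\label{th:clock}
Under \eqref{H} there is a nonrandom function $\Phi$, depending only on $\sigma$, such that for every $u_0$, almost surely,
\begin{equation}\label{clock}
\sup_{x\in\T}|\log u(t,x)+\Phi(t)|=O\big(\sqrt{t\log\log t}\big)\qquad\text{as }t\to\infty.
\end{equation}
If in addition $\alpha$ is slowly oscillating, then
\begin{equation}\label{Psi}
\lim_{t\to\infty}\frac{\Psi(\Phi(t))}{t}=1,\qquad\text{where }\Psi(s):=\int_0^s\frac{\d r}{\gamma(\alpha(r))}.
\end{equation}
\end{theorem}

The error in \eqref{clock} is optimal already for linear $\sigma$; see Remark \ref{rem:LIL}. We do not have a closed formula for $\Phi$ when $\alpha$ is arbitrary.

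In \cite{KKM2} it was left open to construct a $\sigma$ for which the Lyapunov exponent does not exist. The next corollary does so, and shows that a single $\sigma$ can attain both bounds in \eqref{rate}.

\begin{corollary}\label{cor}
If \eqref{H} holds and $\alpha$ is slowly oscillating, then $t^{-1}\log u(t,x)$ converges a.s.\ if and only if $\Psi(s)/s$ converges as $s\to\infty$. Whenever $0<b_1<b_2$, there is a $\sigma$ with $L=L_0=b_1$ and $\Lambda=\Lambda_0=b_2$ for which the limit points of $t^{-1}\log u(t,x)$ a.s.\ fill the interval $[-\gamma(b_2),-\gamma(b_1)]$.
\end{corollary}

Write $\Osc f:=\sup_\T f-\inf_\T f$. The main theorem of \cite{KKM2} is that $\Osc\log u(t)\le(\log t)^{10+o(1)}$, and the sharpness of the exponent was left open there. The correct exponent is $1/2$.

\begin{theorem}\label{th:osc}
Let $\mathcal O:=\limsup_{t\to\infty}(\log t)^{-1/2}\Osc\log u(t)$. For every $\sigma$ we have $\mathcal O\le\Lambda/\sqrt2$ a.s. Under \eqref{H},
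\[
L_0/\sqrt2\le\mathcal O\le\Lambda_0/\sqrt2\qquad\text{a.s.}
\]
\end{theorem}

Next, let $u(t,x;\lambda)$ solve \eqref{SHE} with $\lambda\sigma$ in place of $\sigma$. In \cite[Theorem 1.3]{KKMS} both the size of the solution and the exceptional probability are bounded by $\exp(-c\lambda^2)$. The true scale is $\lambda^4$.

\begin{theorem}[Large-noise regime]\label{th:lambda}
If $L>0$, then for all $t>0$ and $\eps\in(0,3)$,
\[
\limsup_{\lambda\to\infty}\frac1{\lambda^4}\log\P\left\{\sup_{x\in\T}u(t,x;\lambda)>
\exp\left(-\frac{(1-\eps)L^4\lambda^4t}{48}\right)\right\}
\le-\frac{L^4t}{24}\Big(\frac\eps3\Big)^{3/2}.
\]
When $\sigma$ is linear, the limit exists and equality holds.
\end{theorem}

The quartic term in \eqref{gamma} survives as the torus grows. This improves the bound $\exp(-ct^{1/3})$ obtained in \cite{KKMval} for the equation on the line.

\begin{theorem}\label{th:line}
Suppose $L>0$, and consider \eqref{SHE} for $x\in\R$, with a bounded $u_0\ge0$ such that $u_0(x)=O(|x|^{-p})$ at infinity for every $p$. Then
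\[
\limsup_{t\to\infty}\frac1t\log\sup_{x\in\R}u(t,x)\le-\frac{L^4}{48}\qquad\text{a.s.}
\]
\end{theorem}

After a change of normalization, this is the constant found in \cite{ACQ} for the linear equation started from a point mass.

The proof in \cite{KKMS} applies It\^o's formula to the total mass $M_t:=\int_\T u(t,x)\,\d x$, and then bounds the supremum in terms of the mass. We keep this plan, but replace $M_t$ by $\int u(t,x)\e^{B(x)}\,\d x$, where $B$ is an independent Gaussian field. After averaging over $B$, the drift of every power of this quantity can be computed exactly, and $\sigma$ enters through one term that has a sign (Proposition \ref{pr:id}).

Several ingredients have precedents in the linear theory. Averages over an independent Brownian bridge appear in \cite{MP} and in the explicit corrector of Gu and Komorowski \cite[\S5]{GKs}. Gu and Quastel \cite{GQ} use Gaussian integration by parts to prove that Brownian motion is invariant for the KPZ equation. A three-point cancellation like that in Lemma \ref{lem:AS} produces the constant $1/24$ of Funaki and Quastel \cite{FQ}. The cubic polynomial behind Theorem \ref{th:lambda} is the one in the fractional moments of Das and Tsai \cite{DT}. Comparing noise coefficients through the sign of a second derivative is the idea of the moment comparison theorems \cite{CFG,JKM,CK}, although we do not use those theorems.

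Throughout, $\|\cdot\|_k$ is the $L^k(\P)$ norm, primes denote spatial derivatives of functions on $\T$, and unmarked spatial integrals are over $\T$. Constants $C,c>0$ may depend on $L$, $\Lambda$ and other fixed parameters. They do not depend on $u_0$ unless we say so.

\section{The mild solution}

Let $G_t(z):=(4\pi t)^{-1/2}\e^{-z^2/4t}$ and $p_t(z):=\sum_{n\in\Z}G_t(z+2n)$, and put $P_tf:=p_t*f$. For $0<t\le2$,
\begin{equation}\label{heat}
(4\pi t)^{-1/2}\e^{-1/(4t)}\le p_t\le Ct^{-1/2},\qquad(\log p_t)''\ge-\frac1{2t}.
\end{equation}
The last bound holds because $\e^{z^2/4t}p_t(z)$ is a sum of exponentials of affine functions, and hence is log-convex.

Let $W$ be the Brownian sheet of $\xi$ and $\{\cF_t\}$ its filtration. Equation \eqref{SHE} means that
\[
u(t,x)=(P_tu_0)(x)+\int_{(0,t)\times\T}p_{t-s}(x-y)\sigma(u(s,y))\,W(\d s\,\d y).
\]
We use the following standard facts.
\begin{itemize}
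\item There is a unique continuous solution. Its moments are locally bounded, and it solves \eqref{SHE} weakly against smooth space-time test functions \cite{Walsh}. In particular, $M$ is a martingale with $\langle M\rangle_t=\int_0^t\int\sigma(u)^2$.
\item The solution is strictly positive, and ordered initial profiles yield ordered solutions \cite{Mueller,Shiga}.
\item The process $t\mapsto u(t)$ is Markov in $C(\T)$ \cite{DZ}.
\end{itemize}
We write $a(t,x):=\sigma(u(t,x))/u(t,x)$, so that $L\le|a|\le\Lambda$.

Our theorems extend to the measurable initial profiles of \cite{KKMS}, which are bounded away from $0$ and $\infty$. For the almost sure statements, restart at time $1$. For the probability bounds, compare with constant profiles.

\begin{remark}[Localization]\label{rem:loc}
For $\delta>0$ let $\sigma_\delta(z):=\sigma(z)$ when $z\le\delta$, and $\sigma_\delta(z):=z\sigma(\delta)/\delta$ otherwise. Under \eqref{H}, $\sigma_\delta$ satisfies the cone condition, and its constants $L,\Lambda$ tend to $L_0,\Lambda_0$ as $\delta\downarrow0$. Let $u^{\delta,n}$ solve the equation with coefficient $\sigma_\delta$, started at time $n$ from $u(n)$. By uniqueness, it agrees with $u$ as long as $u$ stays below $\delta$. So if $\sup_xu(t,x)\to0$ a.s., then a.s.\ $u=u^{\delta,n}$ on $[n,\infty)$ for some integer $n$.
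\end{remark}

\section{The total mass process}

Fix $b\ge0$ and $\ell\in(0,1]$, and define functions on $\T\cong[-1,1]$ by
\[
K(z):=\frac{b^2}{8\ell}(\ell-|z|)_+^2,\qquad g(z):=-\frac12\sgn(z)\Big(1-\frac{|z|}\ell\Big)_+.
\]
Then
\begin{equation}\label{K}
K(0)=\frac{b^2\ell}8,\qquad K'=\frac{b^2}2g,\qquad K''=\frac{b^2}2\Big(\frac1{2\ell}\1_{(-\ell,\ell)}-\delta_0\Big).
\end{equation}
The last formula and $K\ge0$ show that $K$ has nonnegative Fourier coefficients. Let $B$ be a continuous centered Gaussian field on $\T$ with covariance $K(x-y)$. It lives on an auxiliary probability space, with expectation $\bE$.

Since $\bE|B(x)-B(y)|^2\le b^2|x-y|/2$, the Sudakov--Fernique inequality and Gaussian concentration \cite{Ledoux} give
\begin{equation}\label{maxB}
\bE\exp\Big(\theta\max_IB\Big)\le\exp\Big(\theta b\sqrt{|I|}+\tfrac12\theta^2K(0)\Big)
\end{equation}
for every interval $I$ and $\theta\ge0$. Let $\mu$ be a probability measure on $\T$ and $\theta\in\R$. Jensen's inequality, applied once to $\bE$ and once to $\mu$, shows that
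\begin{equation}\label{Jensen}
\begin{gathered}
\bE\Big(\int\e^B\d\mu\Big)^\theta\ \text{ lies between }\ \e^{\theta K(0)/2}\ \text{ and }\ \e^{\theta^2K(0)/2},\\
0\le\bE\log\int\e^B\d\mu\le\tfrac12K(0).
\end{gathered}
\end{equation}

For a probability density $\rho$ on $\T$, set
\[
A:=\int\rho\,(g*\rho)^2,\qquad S:=\iint g(x-y)^2\rho(x)\rho(y)\,\d x\,\d y.
\]

\begin{lemma}\label{lem:AS}
We have $0\le A\le\frac1{12}$ and $S\le\frac14$. If $\ell=1$, then $S=\frac1{12}+2A$.
\end{lemma}

\begin{proof}
The bounds $A\ge0$ and $S\le\frac14$ are clear. Sample $x,y,z$ independently from $\rho$, and put $g_1=g(x-y)$, $g_2=g(y-z)$, $g_3=g(z-x)$. Since $g$ is odd, $g_1g_2+g_2g_3+g_3g_1$ has mean $-3A$. This multilinear expression is at least $-\frac14$ on $[-\frac12,\frac12]^3$, as one checks at the vertices. Hence $A\le\frac1{12}$.

If $\ell=1$, then $g(w)=(w-1)/2$ for $w\in(0,2)$. The representatives in $(0,2)$ of the three differences add up to $2$ or $4$, so $g_1+g_2+g_3=\pm\frac12$. Squaring and averaging gives $3S-6A=\frac14$.
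\end{proof}

We state the main identity with an extra potential, which is needed in \S\ref{sec:osc}. Let $V$ be smooth and nonrandom on $[0,T]\times\T$. Let $u$ be an adapted, continuous, strictly positive weak solution of
\begin{equation}\label{SHEV}
\partial_tu=u''+Vu+au\xi,
\end{equation}
where $a$ is bounded and predictable. Let $\eta>0$ be a smooth nonrandom solution of $\partial_t\eta+\eta''+V\eta=0$. Define
\[
q:=\frac{\eta'}\eta,\qquad m_t:=\int u(t)\eta(t),\qquad Z_t:=\int u(t)\eta(t)\e^B,\qquad\rho_t:=\frac{u(t)\eta(t)\e^B}{Z_t}.
\]
Finally, let $f_\theta(z):=z^\theta/\theta$ for $\theta\ne0$, and $f_0:=\log$.

\begin{proposition}\label{pr:id}
For all $\theta\in\R$ and $t\le T$,
\[
\bE f_\theta(Z_t)=\bE f_\theta(Z_0)+(\theta-1)\int_0^t\bE[Z_s^\theta\cQ_s]\,\d s
+\int_{(0,t)\times\T}a(s,x)\,\bE[Z_s^\theta\rho_s(x)]\,W(\d s\,\d x),
\]
where, suppressing the time variable,
\begin{equation}\label{Q}
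\begin{split}
\cQ:={}&\frac12\int(a^2-b^2)\rho^2+\frac{b^2}{4\ell}\iint_{|x-y|<\ell}\rho(x)\rho(y)
+\frac{b^4}4\big[(\theta-2)A+S\big]\\
&+\frac{b^2}2\iint g(x-y)\,[q(x)-q(y)]\,\rho(x)\rho(y).
\end{split}
\end{equation}
In particular, if $\ell=1$, $V=0$ and $\eta=1$, then
\begin{equation}\label{Q1}
\cQ=\gamma(b)+\frac12\int(a^2-b^2)\rho^2+\frac{\theta b^4}4A.
\end{equation}
\end{proposition}

\begin{proof}
By stopping, we may assume that $\log u$ is bounded. First replace $B$ by $P_\eps B$, and $K$ by its covariance $P_{2\eps}K$, keeping the same letters. The weak equation with test function $\eta\e^B$ and It\^o's formula give
\[
\d f_\theta(Z)=Z^\theta\Big[\int\rho\,(B''+B'^2+2qB')+\frac{\theta-1}2\int a^2\rho^2\Big]\d s+Z^\theta\int a\rho\,W(\d s\,\d x).
\]
All integrands are bounded by $C_\eps\exp(C\|B\|_{L^\infty})$, which has all moments. We may therefore apply $\bE$ under the integrals.

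Let $Y$ be a centered linear functional of $B$, and let $\partial$ denote differentiation in the direction $y\mapsto\bE[YB(y)]$. Gaussian integration by parts says that
\begin{equation}\label{IBP}
\bE[YF]=\bE[\partial F],\qquad\bE[Y^2F]=\bE[Y^2]\,\bE[F]+\bE[\partial^2F].
\end{equation}
We take $F:=Z^\theta\rho(x)=u(x)\eta(x)\e^{B(x)}Z^{\theta-1}$. For $Y=B''(x)$ the direction is $K''(x-\cdot)$. For $Y=B'(x)$ it is $K'(x-\cdot)$, which vanishes at $x$, and $\bE Y^2=-K''(0)$. Thus
\begin{align*}
\bE[FB''(x)]&=\bE\big[F\{K''(0)+(\theta-1)(K''*\rho)(x)\}\big],\\
\bE[FB'(x)]&=(\theta-1)\,\bE\big[F\,(K'*\rho)(x)\big],\\
\bE[FB'(x)^2]&=\bE\big[F\{-K''(0)+(\theta-1)(\theta-2)(K'*\rho)(x)^2+(\theta-1)(K'^2*\rho)(x)\}\big].
\end{align*}
The terms $K''(0)$ cancel. Integrating in $x$, and using that $K'$ is odd, we obtain the proposition with $\cQ$ replaced by
\[
\frac12\int a^2\rho^2+(\theta-2)\int\rho\,(K'*\rho)^2+\iint\big\{K''(x-y)+K'(x-y)^2+K'(x-y)[q(x)-q(y)]\big\}\rho(x)\rho(y).
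\]

Now let $\eps\downarrow0$. The mollified $B$ and $\rho$ converge uniformly. The mollified $K'$ converges boundedly and almost everywhere. The mollified $K''$ converges weakly, with bounded total variation. The integrands that remain are bounded by $C\exp(C\|B\|_{L^\infty})$ uniformly in $\eps$. Dominated convergence and \eqref{K} yield \eqref{Q}, and Lemma \ref{lem:AS} yields \eqref{Q1}.
\end{proof}

\begin{lemma}\label{lem:super}
Suppose $\theta\ne0$ and $\theta(\theta-1)\bE[Z_s^\theta\cQ_s]\le c(s)\bE Z_s^\theta$ for a nonrandom integrable function $c$. Then
\[
\E\,\bE Z_t^\theta\le\e^{\int_0^tc}\,\bE Z_0^\theta
\qquad\text{and}\qquad
\E\,m_t^\theta\le m_0^\theta\exp\Big(\frac{|\theta(\theta-1)|b^2\ell}{16}+\int_0^tc\Big).
\]
\end{lemma}

\begin{proof}
The process $\e^{-\int_0^tc}\,\bE Z_t^\theta$ is a nonnegative local supermartingale. This gives the first bound, and the second follows from \eqref{Jensen}.
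\end{proof}

We return to \eqref{SHE}. By \eqref{Q1}, $\cQ\ge\gamma(L)$ when $b=L$ and $\theta>0$, while $\cQ\le\gamma(\Lambda)$ when $b=\Lambda$ and $\theta<0$. Lemma \ref{lem:super} therefore proves the following.

\begin{proposition}\label{pr:mass}
For all $t\ge0$ and $\theta\in(0,1)$,
\begin{align*}
\E M_t^\theta&\le M_0^\theta\exp\big\{-\theta(1-\theta)\big[\gamma(L)t-L^2/16\big]\big\},\\
\E M_t^{-\theta}&\le M_0^{-\theta}\exp\big\{\theta(1+\theta)\big[\gamma(\Lambda)t+\Lambda^2/16\big]\big\}.
\end{align*}
\end{proposition}

\section{Regularity}

The same identity controls positive and negative moments at a point. The constant $1/48$ below matters for Theorem \ref{th:osc}.

\begin{proposition}\label{pr:point}
For $\theta\notin[0,1]$, $0<t\le2$ and $x\in\T$,
\[
\E\,u(t,x)^\theta\le(P_tu_0)(x)^\theta\exp\Big\{\theta(\theta-1)\Big[\Lambda^2\sqrt t+\frac{(\theta\vee2)+1}{48}\Lambda^4t\Big]\Big\}.
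\]
In particular, for $k\ge2$,
\begin{align}
\|u(t,x)\|_k&\le(P_tu_0)(x)\exp\big(k\Lambda^2\sqrt t+k^2\Lambda^4t/48\big),\label{pos}\\
\E\,u(t,x)^{-k}&\le(P_tu_0)(x)^{-k}\exp\big(Ck^2\sqrt t\big).\label{neg}
\end{align}
\end{proposition}

\begin{proof}
Let $c_\theta:=((\theta\vee2)+1)/48$ and $0<h\le1$. On $[0,h]$ take $b=\Lambda$, $\ell=\sqrt h$, $V=0$ and $\eta(s,y)=p_{2h-s}(x-y)$. By \eqref{heat}, $q'\ge-1/(2h)$. Since $zg(z)\le0$ and $|zg(z)|\le\ell/8$, it follows that $g(z)[q(y+z)-q(y)]\le\ell/(16h)$. Hence \eqref{Q} and Lemma \ref{lem:AS} give
\[
\cQ\le\frac{\Lambda^2}{4\ell}+\frac{\Lambda^2\ell}{32h}+c_\theta\Lambda^4.
\]
By Lemma \ref{lem:super},
\[
\E\big[(P_hu(h))(x)^\theta\big]\le(P_{2h}u_0)(x)^\theta\exp\big\{\theta(\theta-1)\big[\tfrac{11}{32}\Lambda^2\sqrt h+c_\theta\Lambda^4h\big]\big\}.
\]
Apply this conditionally on the intervals $[t-2h,t-h]$ with $h=2^{-j}t$, $j=1,2,\ldots$. The values of $h$ sum to $t$, and $\frac{11}{32}\sum_{j\ge1}2^{-j/2}<1$. Since $(P_hu(t-h))(x)\to u(t,x)$ as $h\downarrow0$, Fatou's lemma completes the proof.
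\end{proof}

Let $H_h$ be the supremum of $u$ on $[h,2h]\times\T$ plus its H\"older seminorm of order $1/8$ there.

\begin{lemma}\label{lem:mod}
There is a universal $C$ such that for $0<h\le1$ and $k\ge32$,
\[
\|H_h\|_k\le C(1+\Lambda)\sqrt k\,h^{-2}\exp(Ck^2\Lambda^4h)\,M_0.
\]
\end{lemma}

\begin{proof}
By \eqref{pos} and \eqref{heat}, $\|u(s,y)\|_k\le D:=Ch^{-1/2}\exp(Ck^2\Lambda^4h)M_0$ for $s\in[h/2,2h]$. Restart the mild equation at time $h/2$. On $[h,2h]\times\T$ the semigroup term is Lipschitz in $L^k(\P)$, with constant $CD/h$. The Burkholder--Davis--Gundy inequality and the usual heat kernel estimates \cite{cbms,Walsh} bound the $L^k(\P)$ increments of the stochastic term by $C\sqrt k\Lambda D(|t-s|^{1/4}+|x-y|^{1/2})$. Dyadic chaining finishes the proof. Its constant is at most $C\sum_n2^{n(1/8+2/k-1/4)}$, which is bounded for $k\ge32$.
\end{proof}

Define
\[
X_t:=1+\sup_{s\in[t+1,t+2]}\sup_{x\in\T}\Big|\log\frac{u(s,x)}{M_t}\Big|.
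\]
For $s\in[t+1,t+2]$ we then have $|\log M_s-\log M_t|\le X_t$ and $\Osc\log u(s)\le2X_t$. Let $\mathcal G_R$ be a product grid in $[1,2]\times\T$ with mesh at most $\exp(-24R^{3/2})$ and at most $C\exp(48R^{3/2})$ points.

\begin{proposition}\label{pr:X}
For all large $R$, uniformly in $u_0$, the following hold outside an event of probability $\exp(-\frac12R^{13/6})$:
\begin{enumerate}
\item[(i)] $X_0\le R^{3/2}+2$;
\item[(ii)] at every point of $[1,2]\times\T$, $\log u$ is within $1$ of its value at a nearest point of $\mathcal G_R$.
\end{enumerate}
Consequently,
\begin{equation}\label{X}
\E[\e^{kX_t}\mid\cF_t]\le C(k,\Lambda)\qquad\text{for all }k,t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{lem:mod} with $k=R^{2/3}$, and \eqref{neg} with $k=R$, give
\[
\P\big\{H_1>M_0\e^{R^{3/2}}\big\}\le\e^{-R^{13/6}+CR^2},\qquad
\P\Big\{\min_{\mathcal G_R}u<M_0\e^{-R^{3/2}}\Big\}\le\e^{-R^{5/2}+CR^2}.
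\]
Outside these events, $u$ differs from its value at a nearest grid point by at most $2M_0\exp(-2R^{3/2})$, which is less than half of that value. This proves (i) and (ii). Since $13/6>3/2$, (i) and the Markov property imply \eqref{X}.
\end{proof}

By \eqref{X} and the Borel--Cantelli lemma,
\begin{equation}\label{Xlog}
X_n=O(\log n)\qquad\text{a.s.}
\end{equation}

\section{Proof of Theorem \ref{th:rate}}

For integers $j\ge0$, the variables $\e^{2X_n}\1_{\{X_n>j\}}$ are $\cF_{n+2}$-measurable and bounded in $L^2(\P)$. Their conditional means given $\cF_n$ are at most $C\e^{-j}$, by \eqref{X}. The strong law for martingales, applied to even and odd $n$ separately, shows that
\begin{equation}\label{UI}
\limsup_{N\to\infty}\frac1N\sum_{n<N}\e^{2X_n}\1_{\{X_n>j\}}\le C\e^{-j}\qquad\text{for all }j,\text{ a.s.}
\end{equation}

We first show that $M_t\to0$. As $M$ is a nonnegative continuous martingale, it converges, and $\int_0^\infty\int\sigma(u)^2<\infty$. By \eqref{UI} there is a $j$ such that $X_n\le j$ infinitely often. If $M_\infty>0$, then for those $n$ the values of $u$ on $[n+1,n+2]\times\T$ lie in a fixed compact subset of $(0,\infty)$. On that set $\sigma^2$ is bounded below, which is a contradiction.

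Now use Proposition \ref{pr:id} with $\theta=0$, $\ell=1$, $V=0$ and $\eta=1$:
\begin{equation}\label{log}
\bE\log Z_t=\bE\log Z_0-\gamma(b)t+\frac12\int_0^t\bE\int(b^2-a^2)\rho_s^2\,\d s+N_t.
\end{equation}
Here $N$ is a continuous local martingale with $\langle N\rangle_t=\int_0^t\int a^2(\bE\rho_s)^2\,\d s$, and $0\le\bE\log Z_t-\log M_t\le b^2/16$ by \eqref{Jensen}. For $b\le\Lambda$ we also have
\begin{equation}\label{rho}
\bE\int\rho_s^2\le\bE\sup_\T\rho_s\le C\e^{\Osc\log u(s)}.
\end{equation}
The right side is at most $C\e^{2X_n}$ when $s\in[n+1,n+2]$. So \eqref{UI} with $j=0$ gives $\langle N\rangle_t=O(t)$, and hence $N_t=o(t)$ a.s.

Take $b=L_0$ and let $\omega(z):=\sup_{0<y\le z}(b^2-\sigma(y)^2/y^2)_+$, so that $\omega(0+)=0$. For each $j$,
\[
\int_{n+1}^{n+2}\bE\int(b^2-a^2)_+\rho_s^2\,\d s\le C\omega(M_n\e^j)\e^{2j}+C\e^{2X_n}\1_{\{X_n>j\}}.
\]
Average over $n$, use $M_n\to0$ and \eqref{UI}, and then let $j\to\infty$. It follows from \eqref{log} that $\limsup t^{-1}\log M_t\le-\gamma(L_0)$. The same argument with $b=\Lambda_0$ and $(a^2-b^2)_+$ gives $\liminf t^{-1}\log M_t\ge-\gamma(\Lambda_0)$. Together with \eqref{Xlog}, this proves \eqref{rate}.

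Finally, \eqref{X} shows that for $t\ge1$ and $\theta\in(0,1)$,
\begin{equation}\label{supmass}
\E\sup_xu(t,x)^\theta\le C\,\E M_{t-1}^\theta,\qquad\E\sup_xu(t,x)^{-\theta}\le C\,\E M_{t-1}^{-\theta}.
\end{equation}
Proposition \ref{pr:mass} and Markov's inequality, with $\theta=\eps/2$, give \eqref{tails}.\qed

\section{Proof of Theorem \ref{th:clock}}

Assume first that $L>0$. Let $\Gamma_t(v)$ denote $\E\log M_t$ for the solution started from $v$, and define
\[
\Phi(t):=-\Gamma_t(1).
\]
By Proposition \ref{pr:mass}, $\Phi$ is finite and tends to infinity. By \eqref{X}, $|\Phi(s)-\Phi(t)|\le C(1+|s-t|)$.

The key point is that a change of initial height has an effect that stays bounded for all time.

\begin{lemma}\label{lem:Gamma}
For all $t\ge0$, constants $z>0$, and positive $v\in C(\T)$,
\[
|\Gamma_t(v)-\Gamma_t(z)|\le C\big(1+\|\log(v/z)\|_{L^\infty}\big).
\]
\end{lemma}

\begin{proof}
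By the comparison theorem, $\Gamma_t$ is monotone. So it suffices to prove $\Gamma_t(\e z)\le\Gamma_t(z)+C$ and iterate. Start from $u_0=\e z$, and let $\tau$ be the first integer $n\ge1$ with $\sup_xu(n,x)\le z$. By \eqref{supmass} and Proposition \ref{pr:mass} with $\theta=\frac12$, we have $\P\{\tau>n\}\le C\e^{-\gamma(L)n/4}$, uniformly in $z$. Therefore
\[
\E|\log M_{t+\tau}-\log M_t|\le\sum_{n\ge0}\E[\1_{\{\tau>n\}}X_{t+n}]\le C\sum_{n\ge0}\P\{\tau>n\}^{1/2}\le C.
\]
On the other hand, $\E\log M_{t+\tau}=\E\,\Gamma_t(u(\tau))\le\Gamma_t(z)$ by the Markov property and monotonicity.
\end{proof}

\begin{proof}[Proof of \eqref{clock}]
Let $\Delta_n:=\log M_n+\Phi(n)$. By Lemma \ref{lem:Gamma}, $|\E\Delta_n|\le C(u_0)$. For fixed $n$, consider the martingale
\[
\E[\log M_n\mid\cF_j]=\Gamma_{n-j}(u(j))\qquad[j=0,\ldots,n].
\]
Its value at time $j+1$ is within $CX_j$ of $\Gamma_{n-j-1}(M_j)$, where $M_j$ is viewed as a constant profile. The latter quantity is $\cF_j$-measurable. So by \eqref{X} the increments $d_j$ satisfy $|d_j|\le CX_j$, and hence $\E[\e^{\theta d_j}\mid\cF_j]\le\e^{C\theta^2}$ for $|\theta|\le1$. It follows that for $0\le m<n$ and $r>0$,
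\begin{equation}\label{conc}
\P\big\{|\Delta_n-\E[\Delta_n\mid\cF_m]|>r\big\}\le2\exp\Big(-c\min\Big\{\frac{r^2}{n-m},\,r\Big\}\Big).
\end{equation}
In particular, $\E|\Delta_n|=O(\sqrt n)$.

Next, for $m\ge1$ put $Y_m:=\|\log u(m)+\Phi(m)\|_{L^\infty}\le|\Delta_m|+2X_{m-1}$. By Lemma \ref{lem:Gamma}, $\Gamma_{n-m}(u(m))$ is within $C(1+Y_m)$ of the nonrandom number $\Gamma_{n-m}(\e^{-\Phi(m)})$. Thus
\begin{equation}\label{cond}
|\E[\Delta_n\mid\cF_m]|\le|\E\Delta_n|+C(1+Y_m+\E Y_m)\le C(u_0)\big(|\Delta_m|+X_{m-1}+\sqrt m\big).
\end{equation}

Let $n_i:=\lfloor\e^{\sqrt i}\rfloor$. By \eqref{conc} with $m=0$ and the Borel--Cantelli lemma, a.s.,
\[
|\Delta_{n_i}|=O\big(\sqrt{n_i\log i}\big)=O\big(\sqrt{n_i\log\log n_i}\big).
\]
If $n_i<n\le n_{i+1}$, then $n-n_i\le Cn/\log n$. Hence \eqref{conc} with $m=n_i$, and Borel--Cantelli over all $n$, give $|\Delta_n-\E[\Delta_n\mid\cF_{n_i}]|=O(\sqrt n)$ a.s. Combining these facts with \eqref{cond} and \eqref{Xlog}, we get $\Delta_n=O(\sqrt{n\log\log n})$. Another use of \eqref{Xlog} gives \eqref{clock}.
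\end{proof}

\begin{proof}[Proof of \eqref{Psi}]
The function $\alpha$ is Lipschitz, so $\alpha(r+s)-\alpha(r)\to0$ uniformly for bounded $s$. Fix an integer $J\ge1$, and for $n\ge1$ set
\[
\zeta_n:=-\log M_n,\qquad D_n:=2\sum_{j=n-1}^{n+J}X_j,\qquad
\omega_n:=\sup_{|r|\le D_n}|\alpha(\zeta_n+r)-\alpha(\zeta_n)|.
\]
Then $|\zeta_{n+J}-\zeta_n|\le D_n$, and $|\log u+\zeta_n|\le D_n$ on $[n,n+J]\times\T$. Every exponential moment of $D_n$ is bounded in $n$, and $\zeta_n\to\infty$ a.s. So $\omega_n\to0$ boundedly in probability, and $\E[\omega_n\e^{2D_n}]\to0$.

Condition on $\cF_n$, and apply \eqref{log} on $[n,n+J]$ with $b=\alpha(\zeta_n)$. On this interval $\big||a|-b\big|\le\omega_n$, and $N$ is a square-integrable martingale by \eqref{rho}. Therefore
\[
\big|\E[\zeta_{n+J}-\zeta_n\mid\cF_n]-\gamma(b)J\big|\le\Lambda^2/16+CJ\,\E[\omega_n\e^{2D_n}\mid\cF_n].
\]
Also, $\Psi(\zeta_{n+J})-\Psi(\zeta_n)$ differs from $(\zeta_{n+J}-\zeta_n)/\gamma(b)$ by at most $C\omega_nD_n$. Hence
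\[
\limsup_{n\to\infty}\big|\E\Psi(\zeta_{n+J})-\E\Psi(\zeta_n)-J\big|\le\frac{\Lambda^2}{16\gamma(L)}.
\]
Since $J$ is arbitrary, $\E\Psi(\zeta_n)/n\to1$. Finally, $\Psi$ is Lipschitz and $\E|\zeta_n-\Phi(n)|=O(\sqrt n)$. This proves \eqref{Psi}.
\end{proof}

Now assume only \eqref{H}, and define $\Phi$ using the coefficient $\sigma_1$ of Remark \ref{rem:loc}. By Theorem \ref{th:rate}, $u\to0$ uniformly, so $u$ eventually coincides with some $u^{1,n}$. For fixed $n$, the difference $\Phi(t)-\Phi(t-n)$ is bounded. The function $\alpha$ is unchanged on $[0,\infty)$. This completes the proof of Theorem \ref{th:clock}.\qed

\begin{remark}\label{rem:LIL}
If $\sigma(z)=bz$ with $b>0$, then \eqref{log} reads $\log M_t=-\gamma(b)t+N_t+O(1)$, and $\Phi(t)=\gamma(b)t+O(1)$. The Cauchy--Schwarz inequality gives $\langle N\rangle_t\ge b^2t/2$. By the law of the iterated logarithm, $O$ cannot be replaced by $o$ in \eqref{clock}.
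\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
The function $\Phi$ tends to infinity with bounded unit increments. So by Theorem \ref{th:clock}, the limit points of $t^{-1}\log u(t,x)$ are a.s.\ those of $-s/\Psi(s)$. This proves the first claim. For the second, take
\[
\alpha(r):=b_1+(b_2-b_1)\sin^2\big(\log\log(\e+r_+)\big),\qquad\sigma(z):=z\,\alpha(-\log|z|).
\]
This $\sigma$ is Lipschitz, and $r\alpha'(r)\to0$ as $r\to\infty$. Thus $\alpha$ is slowly oscillating, and integration by parts gives $\Psi(s)=s/\gamma(\alpha(s))+o(s)$.
\end{proof}

\section{Proof of Theorem \ref{th:osc}}\label{sec:osc}

We prove two tail estimates, both uniform in the initial profile.

\begin{proposition}\label{pr:up}
If $\Lambda>0$, then as $R\to\infty$,
\[
\sup_{u_0}\P\Big\{\sup_{t\in[1,2]}\Osc\log u(t)>R\Big\}\le\exp\Big(-\frac{(2+o(1))R^2}{\Lambda^2}\Big).
\]
\end{proposition}

\begin{proof}
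The grid of Proposition \ref{pr:X} has $\e^{o(R^2)}$ points. So it suffices to prove this bound for the event $E:=\{u(t,x)\ge\e^Ru(t,y)\}$, uniformly in $t\in[1,2]$ and $x,y\in\T$. The idea is that $u(t,y)$ cannot be much smaller than $\e^{-1/(4\tau)}M_{t-\tau}$, for any $\tau$. Thus $E$ forces rapid growth on many time scales at once.

Fix numbers $0=s_0<s_1<\dots<s_J$ and $\kappa_1>\dots>\kappa_J>\kappa_{J+1}=0$. Put $\tau_j:=s_j/R$, $U_0:=u(t,x)$, and $U_j:=M_{t-\tau_j}$ for $j\ge1$. Apply \eqref{neg} from time $t-\tau_j$ with $k=R^{5/4}$, and use \eqref{heat}. For large $R$ we get
\[
\P\Big\{u(t,y)<U_j\exp\Big(-\frac R{4s_j}-R^{7/8}\Big)\Big\}\le\exp(-R^{17/8}+CR^2).
\]
These $J$ events are negligible. On the rest of $E$,
\[
\Pi:=\prod_{j=1}^J\Big(\frac{U_{j-1}}{U_j}\Big)^{\kappa_jR}=\prod_{j=1}^J\Big(\frac{U_0}{U_j}\Big)^{(\kappa_j-\kappa_{j+1})R}
\ge\exp\Big(R^2\sum_{j=1}^J(\kappa_j-\kappa_{j+1})\Big(1-\frac1{4s_j}\Big)-o(R^2)\Big).
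\]
On the other hand, \eqref{pos} gives
\[
\E\big[(U_{j-1}/U_j)^{\kappa_jR}\mid\cF_{t-\tau_j}\big]\le\exp\Big(\frac{\Lambda^4}{48}\kappa_j^3(s_j-s_{j-1})R^2+O(R^{3/2})\Big).
\]
Here we used \eqref{heat} for $j=1$, and Minkowski's inequality for $j\ge2$. Successive conditioning bounds $\E\Pi$ by the product of the right sides. By Markov's inequality, $\P(E)\le\exp(-IR^2+o(R^2))$, where
\[
I:=\sum_{j=1}^J(\kappa_j-\kappa_{j+1})\Big(1-\frac1{4s_j}\Big)-\frac{\Lambda^4}{48}\sum_{j=1}^J\kappa_j^3(s_j-s_{j-1}).
\]
Choose $s_j=\beta^{j-1}/2$ and $\kappa_j=2/(\Lambda^2s_j)$ for $1\le j\le J$. Letting $J\to\infty$ and then $\beta\downarrow1$, we find
\[
I\to\int_0^{4/\Lambda^2}\Big(1-\frac{\Lambda^2\kappa}8\Big)\d\kappa-\frac1{48\Lambda^2}\Big(32+\int_{1/2}^\infty\frac{8\,\d s}{s^3}\Big)=\frac3{\Lambda^2}-\frac1{\Lambda^2}=\frac2{\Lambda^2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:low}
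If $L>0$, then as $R\to\infty$,
\[
\inf_{u_0}\P\{\Osc\log u(2)>R\}\ge\exp\Big(-\frac{(2+o(1))R^2}{L^2}\Big).
\]
\end{proposition}

\begin{proof}
Let $T:=R^{-1/2}$. By \eqref{X}, $\Osc\log u(2-T)\le C$ with probability at least $\frac12$. By the Markov property, it suffices to assume $\Osc\log u_0\le C$ and prove the bound for
\[
E:=\{\Osc\log u(T)\ge R-3R^{4/5}\}.
\]
As is customary in weak-noise large deviations, we steer the solution along a time-reversed relaxation.

\emph{Step 1: The control.} Fix $\eps>0$ and a smooth $\chi$ on $\T$ with $\chi(0)=0$, $\chi(1)=1$ and $\int\chi'^2\le2+\eps$. Put $v(t):=\log P_{T-t}\e^{R\chi}$ and $V:=2v''$. Then $\partial_tv+v''+v'^2=0$. It follows that $w:=\e^{-v}$ solves $\partial_tw=w''+Vw$, and that $\frac{\d}{\d t}\int v'^2=2\int v''^2$. Thus
\begin{equation}\label{energy}
\int_0^T\!\!\int V^2\le2\int v'(T)^2\le2(2+\eps)R^2.
\end{equation}
Let $\bar u$ solve the same equation as $w$, started from $u_0$. By \eqref{heat}, $\Osc v(0)=O(\sqrt R)$. So the maximum principle gives $c_-w\le\bar u\le c_+w$ with $\log(c_+/c_-)=O(\sqrt R)$. Since $w(T)=\e^{-R\chi}$ and $\int\e^{-R\chi}\ge c/R$,
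\begin{equation}\label{det}
\log\int\bar u(T)-\log\bar u(T,1)\ge R-O(\sqrt R).
\end{equation}

\emph{Step 2: The change of measure.} The field $V/a$ is bounded and predictable. By Girsanov's theorem there is a probability measure $\tilde\P$ under which $\xi-V/a$ is white noise on $[0,T]\times\T$. Under $\tilde\P$, $u$ solves an equation of the form \eqref{SHEV}. By \eqref{energy}, the entropy of $\tilde\P$ relative to $\P$ is
\[
\frac12\tilde\E\int_0^T\!\!\int\frac{V^2}{a^2}\le\frac{(2+\eps)R^2}{L^2}.
\]
The entropy inequality says that $\tilde\P(E)\log(1/\P(E))$ is at most this number plus $\log2$. It therefore remains to show that $\tilde\P(E)\to1$ uniformly.

\emph{Step 3: Bounds under $\tilde\P$.} For any $\eta$ as in Proposition \ref{pr:id}, $m_t$ is a nonnegative local martingale and $m_0=\int\bar u(T)\eta(T)$. Letting $\eta(T)$ approximate $\delta_1$, we get $\tilde\E\,u(T,1)\le\bar u(T,1)$ from Fatou's lemma.

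Now take $\eta(T)=1$. Since $\partial_t\log\eta+q'+q^2+V=0$,
\[
\frac{\d}{\d t}\int q^2=2\int q'^2+2\int q'V\ge\int q'^2-\int V^2.
\]
As $q(T)=0$, this gives $\int_0^T\int q'^2\le\int_0^T\int V^2=O(R^2)$. Hence
\[
\int_0^T\Osc q(s)\,\d s\le\int_0^T\|q'(s)\|_{L^2}\,\d s=O(\sqrt T\,R)=O(R^{3/4}).
\]
With $\theta=-1$, $\ell=1$ and $b=\Lambda$, \eqref{Q} and Lemma \ref{lem:AS} give $\cQ\le\gamma(\Lambda)+\frac14\Lambda^2\Osc q$. By Lemma \ref{lem:super},
\[
\tilde\E M_T^{-1}\le\e^{O(R^{3/4})}\Big(\int\bar u(T)\Big)^{-1}.
\]
So, with $\tilde\P$-probability tending to one, $M_T\ge\e^{-R^{4/5}}\int\bar u(T)$ and $u(T,1)\le\e^{R^{4/5}}\bar u(T,1)$. By \eqref{det} and $\sup_xu(T,x)\ge M_T/2$, these inequalities imply $E$ for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:osc}]
The case $\Lambda=0$ is trivial. Take $R=c\sqrt{\log n}$. If $c>\Lambda/\sqrt2$, then Proposition \ref{pr:up}, applied from time $n$, gives summable probabilities. Hence $\mathcal O\le\Lambda/\sqrt2$. If $0<c<L/\sqrt2$, then Proposition \ref{pr:low} gives
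\[
\sum_n\P\big\{\Osc\log u(2n+2)>c\sqrt{\log n}\mid\cF_{2n}\big\}=\infty.
\]
L\'evy's conditional Borel--Cantelli lemma yields $\mathcal O\ge L/\sqrt2$. Under \eqref{H}, apply these two bounds to the processes $u^{\delta,n}$ of Remark \ref{rem:loc}, and let $\delta\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{th:lambda}}

Take $\ell=1$, $V=0$ and $\eta=1$. To obtain the exact constant we must keep the last term in \eqref{Q1}. The next lemma shows that $A$ is nearly maximal when $b$ is large, whatever the profile of $u$.

\begin{lemma}\label{lem:A}
For $\theta\in(0,1)$ and $b\ge1$,
\[
\bE\Big[Z^\theta\Big(\frac1{12}-A\Big)\Big]\le\frac{5}{(1-\theta)\sqrt b}\,\bE Z^\theta.
\]
\end{lemma}

\begin{proof}
Let $\mu(\d x):=u\,\d x/M$ and $\psi(r):=\theta^{-1}\log\bE(\int\e^{rB}\d\mu)^\theta$. This function is convex, by H\"older's inequality. From \eqref{Jensen} and \eqref{maxB},
\[
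\psi(1)\ge\tfrac12\theta K(0),\qquad\psi(r)\le2rb+\tfrac12\theta r^2K(0)\quad[r>0].
\]
The difference quotient between $1$ and $1+b^{-1/2}$ therefore gives $\psi'(1)\le\theta K(0)+5b^{3/2}$.

For $\ell=1$ we have $K=b^2g^2/2$ away from $0$. So Lemma \ref{lem:AS} shows that $\int\rho\,(K*\rho)=K(0)-b^2(\frac1{12}-A)$. By \eqref{IBP} with $Y=B(x)$,
\[
\psi'(1)=\frac{\bE[Z^\theta\int\rho B]}{\bE Z^\theta}
=\frac{\bE[Z^\theta\{K(0)+(\theta-1)\int\rho\,(K*\rho)\}]}{\bE Z^\theta}
=\theta K(0)+(1-\theta)b^2\,\frac{\bE[Z^\theta(\frac1{12}-A)]}{\bE Z^\theta}.
\]
Comparing with the upper bound for $\psi'(1)$ proves the lemma.
\end{proof}

Apply the preceding results to $\lambda\sigma$, with $b=\lambda L$ and $\theta\in(0,1)$. By \eqref{Q1} and Lemma \ref{lem:A},
\[
\bE[Z^\theta\cQ]\ge\frac{b^4}{48}\big(1+\theta-O(b^{-1/2})\big)\bE Z^\theta,
\]
with a nonrandom error term. Let $\varphi(\theta):=(\theta^3-\theta)L^4t/48$ and $h:=\lambda^{-4}$. Lemma \ref{lem:super} gives
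\[
\E M_s^\theta\le\exp\big(\lambda^4\varphi(\theta)+o(\lambda^4)\big)\qquad\text{for }s=t\text{ and }s=t-h.
\]
Lemma \ref{lem:mod} with $k=32$ and Jensen's inequality give $\E\sup_xu(t,x;\lambda)^\theta\le C\lambda^9\,\E M_{t-h}^\theta$. The upper bound of the theorem follows from Markov's inequality with $\theta=\sqrt{\eps/3}$.

If $\sigma$ is linear, then $a^2=b^2$, and so $\cQ\le\gamma(b)+\theta b^4/48$. Consequently
\[
s\mapsto\exp\big\{\theta(1-\theta)\big[\gamma(b)+\theta b^4/48\big]s\big\}\,\bE Z_s^\theta
\]
is a local submartingale. On $[0,t]$ it is dominated by a multiple of $\sup_{s\le t}M_s^\theta$, so it is a submartingale. With \eqref{Jensen}, we conclude that $\lambda^{-4}\log\E M_t^\theta\to\varphi(\theta)$ for every $\theta\in(0,1)$.

We finish by exponential tilting. Under the law weighted by $M_t^\theta$, Chernoff's bound shows that $\lambda^{-4}\log M_t\to\varphi'(\theta)$ in probability. Hence, for $y<\varphi'(\theta)$,
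\[
\liminf_{\lambda\to\infty}\lambda^{-4}\log\P\{M_t>2\e^{\lambda^4y}\}\ge\varphi(\theta)-\theta\varphi'(\theta)=-\theta^3L^4t/24.
\]
Take $y=-(1-\eps)L^4t/48$, let $\theta\downarrow\sqrt{\eps/3}$, and use $\sup_xu(t,x;\lambda)\ge M_t/2$.\qed

\section{Proof of Theorem \ref{th:line}}

In this section $u$ is the solution on $\R$. By the comparison theorem \cite{Shiga}, we may enlarge $u_0$ and assume that it is also even, continuous and strictly positive. Fix $\theta\in(0,1)$.

\emph{Step 1: Large tori.} For an integer $N\ge1$, let $u_N$ solve the equation on $\R/2N\Z$, with the noise and initial profile restricted to $[-N,N]$. Then $u_N(N^2t,Nx)$ solves \eqref{SHE} on $\T$ with coefficient $\sqrt N\sigma$. Apply \eqref{Q1} to it with $b=\sqrt NL$.

Split $\T$ into intervals of length $1/N$. The subadditivity of $z^\theta$ and \eqref{maxB} give
\[
\bE Z_0^\theta\le N^{-\theta}\e^{\theta L+\theta^2K(0)/2}\sum_{j\in\Z}\Big(\int_j^{j+1}u_0\Big)^\theta,
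\]
and the sum is finite. By \eqref{Jensen},
\[
\bE Z_{t/N^2}^\theta\ge N^{-\theta}\e^{\theta^2K(0)/2}\Big(\int_{-N}^Nu_N(t)\Big)^\theta.
\]
The factors that depend on $N$ agree. Since $\cQ\ge\gamma(b)\ge N^2L^4/48$, the first bound of Lemma \ref{lem:super} yields
\begin{equation}\label{line}
\E\Big(\int_{-N}^Nu_N(t)\Big)^\theta\le C(u_0,\theta)\,\e^{-\theta(1-\theta)L^4t/48}\qquad\text{for all }N\text{ and }t.
\end{equation}

\emph{Step 2: The limit $N\to\infty$.} On a bounded time interval, the second moments of $u$ and $u_N$ are bounded uniformly in $x$ and $N$. Let $D_N(t):=\sup_{|x|\le N}\e^{-|x|}\E|u_N(t,x)-u(t,x)|^2$. Subtracting the mild equations gives
\[
D_N(t)\le\eps_N+C\int_0^t(t-s)^{-1/2}D_N(s)\,\d s.
\]
Here $\eps_N$ collects the contributions of the periodic images of $G$ and of the region $|y|>N$. These tend to zero uniformly for $|x|\le N/2$. For $|x|>N/2$ they are bounded and carry a weight of at most $\e^{-N/2}$. So $\eps_N\to0$, and $D_N(t)\to0$ by Gronwall's lemma. By Fatou's lemma, \eqref{line} holds with $\int_\R u(t)$ in place of $\int_{-N}^Nu_N(t)$.

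\emph{Step 3: The supremum.} For any bounded initial profile $u_0\ge0$, the moment bound of Chen and Huang \cite{CH} gives $\|u(s,y)\|_{32}\le C(G_s*u_0)(y)$ for $0<s\le2$. Put $w_j:=\int_\R\e^{-|j-z|}u_0(z)\,\d z$. Then
\[
\|u(s,y)\|_{32}\le Cw_j\e^{|y-j|}\qquad[\tfrac12\le s\le2,\ y\in\R,\ j\in\Z].
\]
Repeat the proof of Lemma \ref{lem:mod} with $h=1$ on $[1,2]\times[j,j+1]$. The kernel estimates there remain valid with the weight $\e^{|y-j|}$, because $G$ has Gaussian tails. So the supremum of $u$ on this box has mean at most $Cw_j$. Summing over $j$, we get
\[
\E\sup_{[1,2]\times\R}u\le C\int_\R u_0.
\]
In particular $u(n)$ is a.s.\ bounded for every $n$, by induction. The Markov property, Jensen's inequality and Step 2 now give
\[
\E\sup_{[n+1,n+2]\times\R}u^\theta\le C(u_0,\theta)\,\e^{-\theta(1-\theta)L^4n/48}.
\]
By the Borel--Cantelli lemma, $\limsup t^{-1}\log\sup_xu(t,x)\le-(1-\theta)L^4/48$ a.s. Let $\theta\downarrow0$.\qed

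\end{document}
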